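\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
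\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Characters and Composition Multiplicities for Generalised Current Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a reductive Lie algebra, a symmetrisable Kac--Moody algebra or the Virasoro algebra, and let $A$ be any finite dimensional local commutative algebra. We give closed formulas for the characters of all simple highest weight $\g\otimes A$-modules, and for all composition multiplicities of Verma modules, in terms of the same data for a subalgebra of $\g$ twisted by an explicit cocycle. For reductive $\g$ each multiplicity is a single sum of Kazhdan--Lusztig polynomials at 1, weighted by a partition function. This goes beyond the recursion of Chaffe and Topley, which treats reductive $\g$ and $A=\C[t]/(t^{n+1})$. The formulas follow from a reduction theorem for an arbitrary nilpotent ideal in a graded Lie algebra or superalgebra, which also computes Jantzen filtrations.
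\end{abstract}

\maketitle

\section{Introduction}

The tensor product $\g_A:=\g\otimes A$ of a Lie algebra with a commutative algebra is called a \emph{generalised current Lie algebra}. Examples include loop and multiloop algebras, as well as the truncated current algebras attached to $A_n:=\C[t]/(t^{n+1})$, whose study began with Takiff \cite{T}. In highest weight theory the basic case is that of a finite dimensional local algebra $A$, because simple highest weight modules with finite dimensional weight spaces are tensor products of modules defined over such algebras. Currents in one variable lead only to the algebras $A_n$, whereas currents in several variables lead to all local algebras.

Wilson \cite{W1} determined the simple Verma modules over $\g_{A_n}$ for a class of Lie algebras $\g$ containing the symmetrisable Kac--Moody algebras and the Virasoro algebra. He also described the simple characters when the Cartan subalgebra is one dimensional. Composition multiplicities over $A_1$ were computed by Mazorchuk--S\"oderberg \cite{MS} for $\fsl_2$ and by Chaffe \cite{Ch} for reductive $\g$. The main theorem of Chaffe--Topley \cite{CT} is a recursion, for reductive $\g$, which passes from $\g_{A_n}$ to a Levi subalgebra over $A_{n-1}$. Parabolically induced $\g_{A_n}$-modules were studied in \cite{CFRW}, and very recently by Chen--Huang--Zhou \cite{CHZ}. The latter authors obtain explicit characters for almost all simple highest weight modules, and for all of them when $\g=\fsl_3$, with applications to Chari's category $\widetilde{\calO}$. For the Virasoro algebra over $A_1$, and a super analogue, see \cite{Ra, JLPZ}.

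The recursion of \cite{CT} removes the top power of $t$. It depends on the centre of the enveloping algebra and on conjugating a centraliser to a standard Levi subalgebra. A general local algebra has no top power, and the relevant centralisers in a Kac--Moody algebra need not be conjugate to standard ones. In this paper we use a different method, which works for all $A$ and for Wilson's class of Lie algebras at once.

To state the result, let $\g=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be reductive, symmetrisable Kac--Moody or Virasoro. More generally $\g$ may be any \emph{paired} Lie algebra (Definition~\ref{D:paired}). Put $m_\alpha=\dim\g_\alpha$ and let $h_\alpha$ span $[\g_\alpha,\g_{-\alpha}]$. Let $A$ be a local commutative $\C$-algebra of dimension $N<\infty$, with maximal ideal $\m$. Each $\lambda\in\h_A^*$ has a Verma module $M_\lambda$, with simple quotient $L_\lambda$. Write $\lambda_0=\lambda|_{\h\otimes1}$ and $\mu=\lambda|_{\h\otimes\m}$, and define
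\begin{equation}\label{e:d}
I_\alpha=\{a\in\m\mid\mu(h_\alpha\otimes aA)=0\},\qquad d_\alpha=\dim A/I_\alpha,\qquad \Phi_\mu=\{\alpha\in\Phi\mid d_\alpha=1\}.
\end{equation}
Then $\fl=\h\oplus\bigoplus_{\alpha\in\Phi_\mu}\g_\alpha$ is a subalgebra of $\g$. It carries a 2-cocycle $\kappa$, given by the finite sum \eqref{e:kappa}. We write $M^\kappa_\fl(\xi)$ and $L^\kappa_\fl(\xi)$ for the Verma and simple modules of highest weight $\xi\in\h^*$ over the $\kappa$-twisted enveloping algebra of $\fl$. Finally, define $\Pi_\mu$ and a partition function $p_\mu:\h^*\to\Z_{\ge0}$ by
\begin{equation}\label{e:Pi}
\Pi_\mu=\prod_{\alpha\in\Phi^+\setminus\Phi_\mu}(1-e^{-\alpha})^{-d_\alpha m_\alpha},\qquad
\sum_\gamma p_\mu(\gamma)e^{-\gamma}=\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{-(N-d_\alpha)m_\alpha}.
\end{equation}
Our main result combines Theorems~\ref{T:char} and \ref{T:mult}.

\begin{theorem}\label{T:intromain}
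For every $\lambda\in\h_A^*$ we have
\[\ch L_\lambda=\Pi_\mu\cdot\ch L^\kappa_\fl(\lambda_0).\]
The multiplicity $[M_\lambda:L_\nu]$ vanishes unless $\nu|_{\h\otimes\m}=\mu$, in which case
\[[M_\lambda:L_\nu]=\sum_\gamma p_\mu(\gamma)\,[M^\kappa_\fl(\lambda_0-\gamma):L^\kappa_\fl(\nu_0)].\]
\end{theorem}

When $\g$ is reductive, $\fl$ is a Levi subalgebra and $\kappa$ merely shifts highest weights. Setting $\rho_\mu=\frac12\sum_{\alpha\in\Phi^+}d_\alpha\alpha$, the second formula becomes
\begin{equation}\label{e:KL}
[M_\lambda:L_\nu]=\sum_{x\in W_\xi/W_\xi^0}p_\mu(\lambda_0+\rho_\mu-x\xi)\,P_{x,y}(1),\qquad\text{where }\nu_0+\rho_\mu=y\xi.
\end{equation}
Here $\xi$ is dominant for $\fl$, with integral Weyl group $W_\xi$ and stabiliser $W^0_\xi$. The element $y$ is longest in $yW^0_\xi$, and $P_{x,y}$ is a Kazhdan--Lusztig polynomial. For $A=A_n$ this solves the recursion of \cite{CT}, and the first formula covers the weights left open in \cite{CHZ}. To our knowledge, no formula for all weights was known for general $A$, or for infinite dimensional Kac--Moody algebras even with $A=A_1$.

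A formula of the shape \eqref{e:KL} also holds for untwisted affine $\g$ whenever $\mu$ is nonzero on the central currents, and for the Virasoro algebra whenever $\mu\ne0$. If $\fl$ is infinite dimensional then we do not evaluate $\ch L_\fl^\kappa$ in general. The case $A=\C$ shows that this problem contains the character problem for $\g$ itself.

The paper is organised as follows. Section~\ref{S:prelims} sets up highest weight theory for a graded Lie algebra with a 2-cocycle. In Section~\ref{S:reduction} we prove our main tool, whose precise form is Theorem~\ref{T:reduction}.

\begin{theorem}\label{T:introreduction}
Let $\ff$ be a $\Z$-graded Lie algebra or superalgebra with finite dimensional components, and let $\fu$ be a nilpotent graded ideal. Let $\lambda$ be a character of $\ff_0$ and let $\fs=\{x\in\ff\mid\lambda([x,\fu])=0\}$. The character of the simple $\ff$-module of highest weight $\lambda$ is the product of the characters of an explicit Fock space and of a simple highest weight module for an explicit central extension of $\fs/(\fs\cap\fu)$.
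\end{theorem}

This is a highest weight counterpart of Mackey's little group method, in the form given to it by Duflo \cite{Du}, and we borrow from that theory the passage through abelian and Heisenberg ideals. The Heisenberg step is the classical oscillator construction, which was applied to Takiff superalgebras in \cite{CCS}. The central extension is an anomaly of the kind familiar from Wakimoto modules \cite{FF}. The new step is Proposition~\ref{P:isotropic}. There we contract $\ff$ to an algebra to which the oscillator construction applies, and we show by comparing two filtrations that simple modules remain simple under the contraction.

In Section~\ref{S:currents} we deduce the character formula. We extend it to infinite dimensional $A$ and to all simple Harish-Chandra modules in $\widetilde\calO$, and we work out the affine and Virasoro cases. Section~\ref{S:mult} treats composition multiplicities, simplicity of Verma modules and linkage. It ends with the following refinement (Theorem~\ref{T:jantzen}), through which the Kazhdan--Lusztig polynomials themselves appear, rather than their values at 1.

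\begin{theorem}\label{T:introjantzen}
Form the Jantzen filtrations of $M_\lambda$ and $M^\kappa_\fl(\lambda_0)$ in the same direction $\eta\in\h^*$. For every $i$, the multiplicity of $L_\nu$ in the $i$th layer of the first equals that of $L^\kappa_\fl(\nu_0)$ in the $i$th layer of the second, provided $\nu|_{\h\otimes\m}=\mu$.
\end{theorem}

\section{Preliminaries}\label{S:prelims}

We work over $\C$, and commutative algebras are associative and unital.

\subsection{Graded Lie algebras and cocycles}

Fix an abelian group $\Gamma$ and a homomorphism $\hgt:\Gamma\to\Z$, called the height. In Sections~\ref{S:prelims} and \ref{S:reduction} all spaces, subspaces, ideals and modules are $\Gamma$-graded. For such a space put $V[i]=\bigoplus_{\hgt\gamma=i}V_\gamma$ and $V_\pm=\bigoplus_{i>0}V[\pm i]$. We call $V$ \emph{admissible} if every $V[i]$ is finite dimensional and $V[0]=V_0$. If moreover $V_+=0$, then $\ch V=\sum_\gamma(\dim V_\gamma)e^\gamma$ lies in the ring of formal sums having finitely many terms above any given height.

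Let $\ff$ be an admissible Lie algebra. By a \emph{cocycle} we mean an alternating bilinear form $c$ on $\ff$ such that $c(\ff_\beta,\ff_\gamma)=0$ unless $\beta=-\gamma\neq0$, and
\begin{equation}\label{e:cocycle}
c(x,[y,z])=c([x,y],z)+c(y,[x,z]).
\end{equation}
Orthogonal complements are taken with respect to $c$, and $\fr:=\ff^\perp\supseteq\ff_0$ is its radical. The finite dimensional spaces $(\ff/\fr)_{\pm\gamma}$ are in perfect duality. Hence subspaces $X,Y\subseteq\ff$ satisfy
\begin{equation}\label{e:perp}
X^{\perp\perp}=X+\fr,\qquad (X\cap Y)^\perp=X^\perp+Y^\perp\ \text{ if }\fr\subseteq Y.
\end{equation}

\subsection{Highest weight modules}\label{ss:hw}

Let $U_c(\ff)$ be the algebra generated by $\ff$ with relations $xy-yx=[x,y]+c(x,y)$. It is the enveloping algebra of a central extension, with the central generator set equal to 1, so the PBW theorem holds for it. We call its modules \emph{$c$-modules}. Let $T$ be a finite dimensional $\ff_0$-module, placed in degree 0 and annihilated by $\ff_+$. Set
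\[M(\ff,c,T)=U_c(\ff)\otimes_{U(\ff_0\oplus\ff_+)}T,\]
and let $L(\ff,c,T)$ be its quotient by the largest submodule contained in $M(\ff,c,T)_-$. When $\dim T=1$ this is the simple quotient.

\begin{lemma}\label{L:minimal}
A $c$-module $V=V_-\oplus V_0$ with $V_0\cong T$ is isomorphic to $L(\ff,c,T)$ if and only if
\begin{enumerate}
\item[(M1)] $V$ is generated by $V_0$, and
\item[(M2)] every nonzero submodule of $V$ meets $V_0$ nontrivially.
\end{enumerate}
In particular, if $\fk\subseteq\fr$ is an ideal with $\fk_0T=0$, then $L(\ff,c,T)$ is the pull-back of $L(\ff/\fk,c,T)$.
\end{lemma}
\begin{proof}
Condition (M1) says that the natural map $M(\ff,c,T)\to V$ is surjective. Given this, (M2) says that its kernel is the largest submodule contained in $M(\ff,c,T)_-$. Both conditions are preserved by pull-back.
\end{proof}

Highest weights can be absorbed into the cocycle. Let $\lambda$ be a character of $\ff_0$, extended by zero on $\ff_\pm$. Then $c_\lambda(x,y):=\lambda([x,y])$ is a cocycle, and letting $x$ act by $x-\lambda(x)$ turns $c$-modules into $(c+c_\lambda)$-modules. This gives an identification of graded spaces
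\begin{equation}\label{e:absorb}
L(\ff,c,T\otimes\C_\lambda)=L(\ff,c+c_\lambda,T).
\end{equation}

\subsection{The trace form of a module}

Let $V$ be an admissible module, in the ordinary sense, over an admissible Lie algebra $\fs$. Define an alternating form $\omega_V$ on $\fs$ by
\begin{equation}\label{e:omega}
\omega_V(x,y)=\sum_{i=1}^{\hgt\gamma}\tr\big(xy\,|\,V[i]\big)\qquad(x\in\fs_\gamma,\ y\in\fs_{-\gamma},\ \hgt\gamma>0),
\end{equation}
and by $\omega_V(\fs_\beta,\fs_\gamma)=0$ unless $\beta=-\gamma\ne0$. This is the well-known cocycle of Tate and of Kac--Peterson \cite{KP}. In the cases we need, the cocycle identity will come out of our proofs.

\begin{lemma}\label{L:omega}
\begin{enumerate}
\item The form $\omega_V$ is additive on short exact sequences of modules.
\item If $V$ has a finite filtration by submodules whose sections are killed by $x$, then $\omega_V(x,\fs)=0$.
\item If $\dim V<\infty$ then $\omega_V(x,y)=\tr([x,y]\,|\,V_+)$ for $x\in\fs_\gamma$ and $y\in\fs_{-\gamma}$.
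\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is additivity of traces, and (2) follows from it. For (3), use $\tr(yx\,|\,V[i])=\tr(xy\,|\,V[i+\hgt\gamma])$ and sum over $i>0$.
\end{proof}

\subsection{Fock spaces}

Let $H$ be an admissible abelian Lie algebra with a non-degenerate cocycle $c$, so that $H_0=0$. Its \emph{Fock space} is $\calF=M(H,c,\C)\cong S(H_-)$. We recall the algebraic Stone--von Neumann theorem (cf.\ \cite[\S9.13]{Kac}).

\begin{lemma}\label{L:fock}
We have $\calF^{H_+}=\C1$. If $V$ is a $c$-module for $H$ with $V_+=0$, then multiplication $S(H_-)\otimes V^{H_+}\to V$ is bijective.
\end{lemma}
\begin{proof}
Take a homogeneous basis $\{y_j\}$ of $H_-$, and $x_j\in H_+$ with $c(x_j,y_k)=\delta_{jk}$. On $S(H_-)\otimes V^{H_+}$ the element $x_j$ acts as $\partial/\partial y_j$, which gives the first claim and injectivity. The operator $\pi_j=\sum_m(-1)^my_j^mx_j^m/m!$ commutes with $x_k$ and $y_k$ for $k\ne j$, and satisfies
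\[x_j\pi_j=0,\qquad \sum_m y_j^m\pi_jx_j^m/m!=1.\]
Only finitely many $x_j$ act nontrivially on the part of $V$ above a given height. Applying the second identity for these $j$ gives surjectivity.
\end{proof}

\section{Reduction by a Nilpotent Ideal}\label{S:reduction}

Let $\ff$ be an admissible Lie algebra with a cocycle $c$, and let $\fu\subseteq\ff$ be a nilpotent ideal. We attach to these data the spaces
\begin{equation}\label{e:data}
\fs=\fu^\perp,\qquad \fl=\fs/(\fs\cap\fu),\qquad \fk=\fu\cap\fr,\qquad E=\ff/\fs\ \oplus\ (\fs\cap\fu)/\fk.
\end{equation}
By \eqref{e:cocycle}, $\fs$ is a subalgebra and $[\fs,\fk]\subseteq\fk$. Thus $\fl$ is a Lie algebra and $E$ is an $\fs$-module. Since $\ff_0\subseteq\fr$, we have $E_0=0$ and $\fl_0=\ff_0/\fu_0$.

The form $c$ clearly descends from $\fs$ to $\fl$. So does $\omega_E$, by Lemma~\ref{L:omega}(2) applied to the filtration of $E$ induced by
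\begin{equation}\label{e:lcs}
\ff\supseteq\fu\supseteq[\fu,\fu]\supseteq[\fu,[\fu,\fu]]\supseteq\cdots\supseteq0.
\end{equation}

\begin{theorem}\label{T:reduction}
The form $c':=c+\frac12\omega_E$ is a cocycle on $\fl$. For every finite dimensional $\ff_0$-module $T$ with $\fu_0T=0$ we have
\[\ch L(\ff,c,T)=\ch S(E_-)\cdot\ch L(\fl,c',T).\]
\end{theorem}

We first treat abelian ideals on which $c$ is non-degenerate, and then abelian ideals on which $c$ vanishes. The general case is assembled from these in Section~\ref{ss:stages}.

\subsection{Non-degenerate abelian ideals}

\begin{proposition}\label{P:nondeg}
Theorem~\ref{T:reduction} holds if $\fu$ is abelian and $c|_{\fu\times\fu}$ is non-degenerate.
\end{proposition}
\begin{proof}
Here $\ff=\fl\ltimes\fu$ with $\fl=\fs$, and $E\cong\fu$. Let $\calF$ be the Fock space of $\fu$. Choose homogeneous bases $\{a_i\}$ and $\{a^i\}$ of $\fu$ with $c(a^i,a_j)=\delta_{ij}$. Then every $b\in\fu$ satisfies $b=\sum_ic(a^i,b)a_i=\sum_ic(b,a_i)a^i$. Let ${:}ab{:}$ denote $ab$ if $b$ has positive height, and $ba$ otherwise. For homogeneous $x\in\fl$ put
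\[Q(x)=\tfrac12\sum_i{:}[x,a_i]\,a^i{:}.\]
Only finitely many terms act nontrivially on a given vector of $\calF$, and $Q(x)1=0$ if $x$ has non-negative height. By \eqref{e:cocycle} we have $c([x,a_i],b)=c([x,b],a_i)$, and so
\begin{equation}\label{e:Qb}
[Q(x),b]=\tfrac12\sum_ic(a^i,b)[x,a_i]+\tfrac12\sum_ic([x,a_i],b)\,a^i=[x,b].
\end{equation}
It follows that $[Q(x),Q(y)]-Q([x,y])$ commutes with $\fu$, so it is a scalar by Lemma~\ref{L:fock}. This scalar is zero unless $x$ and $y$ have opposite nonzero degrees.

Suppose that they do, and that $x$ has height $k>0$. The scalar is then given by $Q(x)Q(y)1$. We have $Q(y)1=\frac12\sum[y,a_i]a^i1$, summed over the $i$ with $0<\hgt a_i<k$. For such $i$ the element $[x,a^i]$ has positive height, so \eqref{e:Qb} gives
\begin{equation}\label{e:anomaly}
Q(x)[y,a_i]a^i1=[x,[y,a_i]]a^i1=-c(a^i,[x,[y,a_i]])\,1.
\end{equation}
Summing over $i$, and noting that $y$ maps $\fu[k]$ to $\fu[0]=0$, we find
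\[[Q(x),Q(y)]=Q([x,y])-\tfrac12\omega_\fu(x,y).\]
The Jacobi identity now shows that $\omega_\fu$, and hence $c'$, is a cocycle.

Put $L'=L(\fl,c',T)$. Let $b\in\fu$ act on $V=\calF\otimes L'$ by $b\otimes1$, and let $x\in\fl$ act by $Q(x)\otimes1+1\otimes x$. The relations above make $V$ a $c$-module with $V_0\cong T$. By Lemma~\ref{L:fock} any submodule has the form $\calF\otimes V'$ with $V'\subseteq L'$. Such a subspace is stable under $Q(x)\otimes1$, so $V'$ is a submodule of $L'$. Hence $V$ inherits (M1) and (M2) from $L'$, and $V\cong L(\ff,c,T)$.
\end{proof}

\subsection{Isotropic abelian ideals}

In this subsection we prove the following.

\begin{proposition}\label{P:isotropic}
Theorem~\ref{T:reduction} holds if $\fu$ is abelian and $c(\fu,\fu)=0$.
\end{proposition}

Under these hypotheses $\fu\subseteq\fs$, $\fl=\fs/\fu$ and $E=\ff/\fs\oplus\fu/\fk$. Filter $\ff$ by
\[\ff^i=0\ \ (i\le-2),\qquad\ff^{-1}=\fu,\qquad\ff^0=\fs,\qquad\ff^i=\ff\ \ (i\ge1).\]
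We refer to the index $i$ as the \emph{level}. One checks at once that
\begin{equation}\label{e:filtered}
[\ff^i,\ff^j]\subseteq\ff^{i+j},\qquad\text{and}\qquad c(\ff^i,\ff^j)=0\ \text{ if }i+j<0.
\end{equation}
Therefore the associated graded Lie algebra $\bar\ff=\ff/\fs\oplus\fl\oplus\fu$, with summands in levels $1,0,-1$, carries a cocycle $\bar c$ induced by $c$ between opposite levels. We regard $T$ as a module for $\bar\ff_0=\fl_0\oplus\fu_0$ on which $\fu_0$ acts by zero.

\begin{lemma}\label{L:contracted}
The form $c'$ is a cocycle, and $\ch L(\bar\ff,\bar c,T)=\ch S(E_-)\cdot\ch L(\fl,c',T)$.
\end{lemma}
\begin{proof}
Since $[\ff,\fu]\subseteq\fu$, the subspace $\ff/\fs\oplus\fu$ is an abelian ideal of $\bar\ff$. The subspace $\fk$ is an ideal of $\bar\ff$ lying in the radical of $\bar c$, and $\bar\ff/\fk=\fl\ltimes E$. By the definitions of $\fs$ and $\fk$, the form $\bar c$ is non-degenerate on $E$, and $E^\perp=\fl$. Now apply Lemma~\ref{L:minimal} and Proposition~\ref{P:nondeg}.
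\end{proof}

It remains to show that $L:=L(\ff,c,T)$ has the same character as $L(\bar\ff,\bar c,T)$. Let $U^i\subseteq U_c(\ff)$ be the span of the products $x_1\cdots x_m$ with $m\ge0$, $x_k\in\ff^{i_k}$ and $\sum_k i_k\le i$. Let $\pr:L\to L_0=T$ be the graded projection. We define two increasing filtrations of $L$ by graded subspaces:
\[F^i=U^iT,\qquad G^i=\{w\in L\mid\pr(U^{-i-1}w)=0\}.\]
Clearly $\ff^jF^i\subseteq F^{i+j}$ and $\ff^jG^i\subseteq G^{i+j}$. By \eqref{e:filtered}, the associated graded spaces $\gr_FL$ and $\gr_GL$ are $\bar c$-modules for $\bar\ff$, with an additional grading by level.

\begin{lemma}\label{L:twofiltrations}
\begin{enumerate}
\item We have $F^i\subseteq G^i$ for all $i$, and both filtrations are finite on each $L_\gamma$. The degree zero component of both $\gr_FL$ and $\gr_GL$ is $T$, placed in level $0$.
\item The module $\gr_FL$ satisfies \textup{(M1)}, and $\gr_GL$ satisfies \textup{(M2)}.
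\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a homogeneous basis of $\ff$ adapted to the filtration. By \eqref{e:filtered}, reordering a product does not raise its level. So $U^{-1}$ is spanned by monomials $u_-u_0u_+$ of negative level, whose three parts are monomials in $\ff_-$, $\ff_0$ and $\ff_+$. If $\pr(u_-u_0u_+T)\ne0$ then $u_\pm=1$. In that case $u_0$ has a factor in $\fu_0$, and so it kills $T$. Thus $\pr(U^{-1}T)=0$, which gives $F^i\subseteq G^i$.

Conditions (M1) and (M2) for $L$ give $\bigcup_iF^i=L$ and $\bigcap_iG^i=0$. Since $\dim L_\gamma<\infty$, both filtrations are finite on $L_\gamma$. Finally $T\subseteq F^0$ and $T\cap G^{-1}=0$, because $1\in U^0$.

(2) The first claim is immediate from the definition of $F$. For the second, let $w\in G^i\setminus G^{i-1}$ be homogeneous, with class $\bar w$. There are homogeneous $x_k\in\ff^{i_k}$ with $\sum i_k\le-i$ and $0\ne x_1\cdots x_mw\in T$. Since $w\in G^i$ we must have $\sum i_k=-i$, and so $\bar x_1\cdots\bar x_m\bar w\neq0$ in $\gr_GL$. The same operator kills the vectors of the same degree and of any other level, as $T$ lies in level $0$. This proves (M2).
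\end{proof}

Choose a complement $\fu'$ to $\fk$ in $\fu$, and put $H=\ff/\fs\oplus\fu'$ and $\fd=\fl\oplus\fk$. Then $\bar\ff=H\oplus\fd$. The summand $H$ is an abelian subalgebra on which $\bar c$ is non-degenerate, and $\fd$ lies in levels $0$ and $-1$.

\begin{lemma}\label{L:levels}
The space $(\gr_FL)^{H_+}$ lies in levels $\le0$, and $(\gr_GL)^{H_+}$ lies in levels $\ge0$.
\end{lemma}
\begin{proof}
Let $V=\gr_FL$. By (M1) and the PBW theorem, $V/H_-V$ is spanned by monomials in $\fd_-$ applied to $T$, so it lies in levels $\le0$. By Lemma~\ref{L:fock} it is isomorphic to $V^{H_+}$, compatibly with levels.

Now let $w\in(\gr_GL)^{H_+}$ be nonzero and homogeneous, of level $i$. By (M2) there is a PBW monomial $u=u_-u_0u_+u_H$ with $0\ne uw\in T$, where the four parts are monomials in $\bar\ff_-$, $\fd_0$, $\fd_+$ and $H_+$. We have $u_H=1$ because $H_+w=0$, and $u_-=1$ because there are no vectors of positive height. So $u$ has level $\le0$. As $uw$ has level $0$, it follows that $i\ge0$.
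\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:isotropic}]
Refine characters to $\ch_q$ by recording the level as a power of $q$. The coefficient of each $e^\gamma$ is then a Laurent polynomial. By Lemma~\ref{L:fock},
\[\ch_q\gr_FL=\varphi(q)a(q),\qquad\ch_q\gr_GL=\varphi(q)b(q),\]
where $\varphi=\ch_qS(H_-)$, and $a$ and $b$ are the refined characters of the two spaces in Lemma~\ref{L:levels}. Both products equal $\ch L$ at $q=1$, and $\varphi(1)$ is invertible. Hence $a(1)=b(1)$. Differentiating the difference of the two products at $q=1$ gives
\begin{equation}\label{e:count}
\sum_\gamma\sum_{i\in\Z}\big(\dim G^i_\gamma-\dim F^i_\gamma\big)e^\gamma=\varphi(1)\big(a'(1)-b'(1)\big),
\end{equation}
where the left side is obtained by summation by parts.

By Lemma~\ref{L:levels} all coefficients on the right of \eqref{e:count} are $\le0$. By Lemma~\ref{L:twofiltrations}(1) every summand on the left is $\ge0$. Therefore $F=G$. The common associated graded module satisfies both (M1) and (M2), so it is $L(\bar\ff,\bar c,T)$. The result now follows from Lemma~\ref{L:contracted}.
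\end{proof}

\subsection{Reduction in stages}\label{ss:stages}

We return to an arbitrary nilpotent ideal $\fu$. Let $\fa\subseteq\fu$ be another ideal of $\ff$, and put $\fz=\fa\cap\fa^\perp$. Denote the data attached to $(\ff,c,\fa)$ by
\[\ff^{(1)}=\fa^\perp/\fz,\qquad\fk^{(1)}=\fa\cap\fr,\qquad E^{(1)},\qquad c^{(1)}=c+\tfrac12\omega_{E^{(1)}}.\]
Then $\fu^{(1)}=(\fu\cap\fa^\perp)/\fz$ is a nilpotent ideal of $\ff^{(1)}$.

\begin{lemma}\label{L:stages}
The forms $c^{(1)}$ and $c$ agree on $\fu^{(1)}\times\ff^{(1)}$. If Theorem~\ref{T:reduction} holds for $(\ff,c,\fa)$ and for $(\ff^{(1)},c^{(1)},\fu^{(1)})$, then it holds for $(\ff,c,\fu)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{L:omega}(2), applied to the filtration of $E^{(1)}$ induced by \eqref{e:lcs}. We may therefore use $c$ to compute the data $\fs^{(2)},\fl^{(2)},\fk^{(2)},E^{(2)}$ attached to the second triple. By \eqref{e:perp} and the inclusions $\fr\subseteq\fs\subseteq\fa^\perp$,
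\begin{align*}
\fa^\perp\cap(\fu\cap\fa^\perp)^\perp&=\fa^\perp\cap(\fs+\fa)=\fs+\fz,\\
\fu\cap\fa^\perp\cap\fa^{\perp\perp}&=\fu\cap(\fz+\fr)=\fz+\fk.
\end{align*}
Hence $\fs^{(2)}=(\fs+\fz)/\fz$, and
\[\fl^{(2)}=(\fs+\fz)/((\fs\cap\fu)+\fz)\cong\fl,\qquad\fk^{(2)}=(\fz+\fk)/\fz\cong\fk/\fk^{(1)}.\]
In the Grothendieck group of admissible $\fs$-modules, \eqref{e:data} gives $[E]=[\ff]-[\fl]-[\fk]$. In the same way
\[[E^{(1)}]=[\ff]-[\ff^{(1)}]-[\fk^{(1)}],\qquad[E^{(2)}]=[\ff^{(1)}]-[\fl]-[\fk/\fk^{(1)}].\]
So $[E]=[E^{(1)}]+[E^{(2)}]$. It follows that $c'=c^{(1)}+\frac12\omega_{E^{(2)}}$ and $\ch S(E_-)=\ch S(E^{(1)}_-)\ch S(E^{(2)}_-)$. Composing the two given character identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Suppose first that $\fu$ is abelian. By \eqref{e:cocycle}, $\fa=\fu\cap\fu^\perp$ is an ideal of $\ff$, and Proposition~\ref{P:isotropic} applies to it. The form $c^{(1)}$ is non-degenerate on $\fu^{(1)}=\fu/\fa$, so Proposition~\ref{P:nondeg} applies to $\fu^{(1)}$. Lemma~\ref{L:stages} settles this case.

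In general we use induction on the nilpotency class of $\fu$. Let $\fa$ be the last nonzero term of the lower central series of $\fu$. It is an abelian ideal of $\ff$, and $\fu^{(1)}=(\fu\cap\fa^\perp)/(\fa\cap\fa^\perp)$ has smaller class than $\fu$. Apply Lemma~\ref{L:stages} once more.
\end{proof}

\subsection{Superalgebras}

Theorem~\ref{T:reduction} remains true when $\ff$ is a Lie superalgebra and $c$ is even and super skew-symmetric. In this setting $S(E_-)$ is the supersymmetric algebra, \eqref{e:omega} is defined by supertraces, and characters still record total dimensions.

The formulas in the proof of Lemma~\ref{L:fock} hold for odd $x_j,y_j$, whose squares vanish. Elsewhere, signs affect only the two computations in Proposition~\ref{P:nondeg}, where normal ordering now follows the rule of signs. In \eqref{e:Qb} the second sum acquires the factor $(-1)^{|a_i||b|}$. The super form of \eqref{e:cocycle} gives $(-1)^{|a_i||b|}c([x,a_i],b)=c([x,b],a_i)$, so the outcome is unchanged. The right side of \eqref{e:anomaly} acquires the factor $(-1)^{|a_i|}$, which produces the supertrace. Theorem~\ref{T:introreduction} is the case $c=c_\lambda$, $T=\C$.

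\section{Simple Modules for Current Lie Algebras}\label{S:currents}

\subsection{The character formula}\label{ss:char}

The following is a version of Wilson's notion of a non-degenerately paired triangular decomposition \cite{W1}.

\begin{definition}\label{D:paired}
Let $\g=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be the weight decomposition of a Lie algebra under an abelian subalgebra $\h=\g_0$. Let $\Gamma=\Z\Phi\subseteq\h^*$ be equipped with a height function for which $\g$ is admissible. We call $\g$ \emph{paired} if for each $\alpha\in\Phi$ there are a nonzero $h_\alpha\in\h$ and a perfect pairing of $\g_\alpha$ with $\g_{-\alpha}$ such that $[x,y]=(x,y)h_\alpha$ for $x\in\g_\alpha$ and $y\in\g_{-\alpha}$.
\end{definition}

Reductive Lie algebras and symmetrisable Kac--Moody algebras are paired \cite[Theorem~2.2]{Kac}, and so is the Virasoro algebra. From now on $\g$ is paired, $\Phi^+$ is the set of roots of positive height, and $\fb=\h\oplus\g_+$. For $\lambda\in\h_A^*$ we put $M_\lambda=U(\g_A)\otimes_{U(\fb_A)}\C_\lambda$ and write $L_\lambda$ for its simple quotient. Characters of these modules record $\h$-weights.

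Except in Section~\ref{ss:anyA}, the algebra $A$ is local of dimension $N<\infty$, and we use the notation \eqref{e:d} and \eqref{e:Pi}. Note that $\alpha\in\Phi_\mu$ exactly when $\mu(h_\alpha\otimes\m)=0$. For other roots, $d_\alpha$ is the rank of the form $(a,b)\mapsto\lambda(h_\alpha\otimes ab)$ on $A$. If $A=A_n$, this rank is $1+\max\{i\mid\lambda(h_\alpha\otimes t^i)\ne0\}$.

Let $\fl=\h\oplus\bigoplus_{\alpha\in\Phi_\mu}\g_\alpha$. Define an alternating form $\kappa$ on $\fl$, pairing only opposite root spaces, by
\begin{equation}\label{e:kappa}
\kappa(x,y)=\frac12\sum_{\substack{\alpha\in\Phi^+\setminus\Phi_\mu\\ \hgt\alpha\le\hgt\beta}}d_\alpha\tr(\ad x\,\ad y\,|\,\g_\alpha)\qquad(x\in\g_\beta,\ y\in\g_{-\beta},\ \beta\in\Phi_\mu\cap\Phi^+).
\end{equation}
We write $M^\kappa_\fl(\xi)$ and $L^\kappa_\fl(\xi)$ for $M(\fl,\kappa,\C_\xi)$ and $L(\fl,\kappa,\C_\xi)$, graded by their $\h$-weights.

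\begin{theorem}\label{T:char}
The space $\fl$ is a subalgebra of $\g$, the form $\kappa$ is a cocycle, and $\ch L_\lambda=\Pi_\mu\cdot\ch L_\fl^\kappa(\lambda_0)$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{T:reduction} to $\ff=\g_A$, $c=c_\lambda$ and $\fu=\g\otimes\m$. For $x\in\g_\alpha$ and $y\in\g_{-\alpha}$ we have $c(x\otimes a,y\otimes b)=(x,y)\lambda(h_\alpha\otimes ab)$. Hence
\[\fk_\alpha=\g_\alpha\otimes I_\alpha,\qquad\fs_\alpha=\g_\alpha\otimes J_\alpha,\qquad\text{where }J_\alpha=\{a\in A\mid\mu(h_\alpha\otimes a\m)=0\}.\]
The ideal $J_\alpha$ equals $A$ if $\alpha\in\Phi_\mu$, and otherwise it is proper and so lies in $\m$. Therefore $\fs=(\fl\otimes1)\oplus(\fs\cap\fu)$. This shows that $\fl$ is a subalgebra, and that it agrees with the algebra so denoted in \eqref{e:data}.

We have $E_\alpha=0$ for $\alpha\in\Phi_\mu$, and $E_\alpha=\g_\alpha\otimes(A/J_\alpha\oplus J_\alpha/I_\alpha)$ otherwise. In the latter case the second tensor factor has dimension $d_\alpha$, and for $x,y$ as in \eqref{e:kappa} the operator $xy$ acts on $E_\alpha$ by $(\ad x\ad y)\otimes1$. Thus $\ch S(E_-)=\Pi_\mu$ and $c'=c_{\lambda_0}+\kappa$. By \eqref{e:absorb},
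\[\ch L_\lambda=e^{\lambda_0}\ch L(\ff,c,\C)=\Pi_\mu\, e^{\lambda_0}\ch L(\fl,c_{\lambda_0}+\kappa,\C)=\Pi_\mu\ch L^\kappa_\fl(\lambda_0).\qedhere\]
\end{proof}

In many cases the cocycle can be traded for a shift of the highest weight. Write $M_\fl(\xi)$ and $L_\fl(\xi)$ for the untwisted modules.

\begin{lemma}\label{L:shift}
Suppose that $\Phi_\mu$ is finite and that $\beta(h_\beta)\ne0$ for all $\beta\in\Phi_\mu$. Then $\fl$ is reductive and $\kappa=c_\sigma$ for some $\sigma\in\h^*$, so that
\[\ch L^\kappa_\fl(\xi)=e^{-\sigma}\ch L_\fl(\xi+\sigma).\]
If $\g$ is reductive we may take $\sigma=\frac12\sum_{\alpha\in\Phi^+\setminus\Phi_\mu}d_\alpha\alpha$.
\end{lemma}
\begin{proof}
Each root vector of $\fl$ lies in a copy of $\fsl_2$. So the solvable radical of $\fl$ lies in $\h$, and is therefore central. Since $\kappa(\h,\fl)=0$, Whitehead's lemma gives $\sigma\in\fl^*$ with $\kappa(x,y)=\sigma([x,y])$, and $\sigma$ vanishes on the root spaces. The character identity is \eqref{e:absorb}. The last claim is Lemma~\ref{L:omega}(3) for $V=E$.
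\end{proof}

\begin{example}
Let $\g=\fsl_3$, with simple roots $\alpha,\beta$, and let $A=\C[s,t]/(s,t)^2$. Suppose that $\mu(h_\alpha\otimes-)$ and $\mu(h_\beta\otimes-)$ form the basis of $\m^*$ dual to $s,t$. The ideals attached to $\alpha$, $\beta$ and $\alpha+\beta$ are $\C t$, $\C s$ and $\C(s-t)$. They are pairwise incomparable, which cannot happen over $A_n$. Theorem~\ref{T:char} gives $\ch L_\lambda=e^{\lambda_0}\prod_{\gamma\in\Phi^+}(1-e^{-\gamma})^{-2}$ for every $\lambda_0$.
\end{example}

\begin{remark}
The pairing on $\g$ serves only to make \eqref{e:data} explicit. Theorem~\ref{T:reduction} applies equally to $\g_A$ when $\g$ is a non-symmetrisable Kac--Moody algebra or an admissible superalgebra. The data $\fl$ and $E$ are then found by linear algebra in each root space.
\end{remark}

\subsection{Arbitrary commutative algebras and loop modules}\label{ss:anyA}

The next reduction is well known (cf.\ \cite{BZ, W2, CHZ}), and we include the short argument. Let $\h'$ be the span of the $h_\alpha$.

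\begin{proposition}\label{P:anyA}
Let $A$ be any commutative algebra and let $\lambda\in\h_A^*$. The weight spaces of $L_\lambda$ are finite dimensional if and only if $\lambda(\h'\otimes I)=0$ for some ideal $I$ of finite codimension. In this case $L_\lambda$ is the tensor product of a one dimensional module with simple highest weight modules over the local factors of $A/I$. Hence Theorem~\ref{T:char} determines its character.
\end{proposition}
\begin{proof}
Let $v$ be a highest weight vector, and take $\alpha\in\Phi^+$ and $0\ne y\in\g_{-\alpha}$. The ideal $\{a\mid\lambda(h_\alpha\otimes aA)=0\}$ contains the kernel of $a\mapsto(y\otimes a)v$. So it has finite codimension if the weight spaces are finite dimensional. Intersecting over finitely many $\alpha$ for which the $h_\alpha$ span $\h'$ gives $I$.

Conversely, suppose that $I$ exists. A functional on $\h_A$ which vanishes on $\h'\otimes A$ is a character of $\g_A$. After twisting by one we may assume that $\lambda(\h\otimes I)=0$. The algebra $\g_{A/I}$ is the direct sum of the current algebras over the local factors of $A/I$. The outer tensor product of their simple highest weight modules has highest weight $\lambda$, and its vectors killed by $(\g_+)_A$ form a line. It is therefore $L_\lambda$.
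\end{proof}

Now let $\g$ be semisimple and $A=\C[t^{\pm1}]$. Suppose that $\lambda\ne0$ and that $L_\lambda$ has finite dimensional weight spaces. Let $U_j$ be the part of $U(\g_A)$ of degree $j$ in $t$, and consider the loop module
\[\widehat L_\lambda=\bigoplus_{j\in\Z}U_jv\otimes t^j\subseteq L_\lambda\otimes A.\]
Up to a shift of grading, these are the nontrivial simple Harish-Chandra modules in Chari's category $\widetilde\calO$ \cite{C, CP, BZ}. Their characters were found in \cite{W2} for $\fsl_2$, and in \cite{CHZ} for $\fsl_3$ and for almost all $\lambda$ in general. The argument below follows the approach of those papers, and with Theorem~\ref{T:char} it covers every case.

For each $h\in\h$, the sequence $i\mapsto\lambda(h\otimes t^i)$ satisfies a linear recurrence which can be run in both directions. So the set $\{i\mid\lambda(\h\otimes t^i)\ne0\}$ contains integers of both signs, and the monoid it generates is $r\Z$ for some $r>0$. Let $\zeta$ be a primitive $r$th root of unity. The automorphism $\theta:t\mapsto\zeta t$ fixes $\lambda$, and so it freely permutes the components of $\lambda$ at the points of $\C^\times$. Let $\lambda'$ be the sum of one component from each orbit, so that $\lambda=\sum_{k=0}^{r-1}\lambda'\circ\theta^k$.

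\begin{corollary}\label{C:loop}
Put $\psi_d(e^\gamma)=e^{d\gamma}$, and let $R_d(j)$ be the sum of the $j$th powers of the primitive $d$th roots of unity. The degree $j$ component of $\widehat L_\lambda$ has character
\[\frac1r\sum_{d\mid r}R_d(j)\,\psi_d(\ch L_{\lambda'})^{r/d},\]
where $\ch L_{\lambda'}$ is given by Proposition~\ref{P:anyA} and Theorem~\ref{T:char}.
\end{corollary}
\begin{proof}
By Proposition~\ref{P:anyA} we have $L_\lambda\cong L_{\lambda'}^{\otimes r}$, with the action on the $k$th factor twisted by $\theta^k$. A cyclic shift $\tau$ of the factors fixes $v$ and implements $\theta$, so it acts on $U_jv$ by $\zeta^j$. By the choice of $r$ we have $v\in U_{\pm r}v$, and hence $U_jv=U_{j+r}v$. Since these spaces span $L_\lambda$, the space $U_jv$ is the whole $\zeta^j$-eigenspace of $\tau$. A power of $\tau$ of order $d$ has $r/d$ cycles of length $d$, so its graded trace is $\psi_d(\ch L_{\lambda'})^{r/d}$. Averaging gives the formula.
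\end{proof}

\subsection{Affine and Virasoro algebras}\label{ss:affine}

Let $A$ be local again. Let $\g=\dot\g[z^{\pm1}]\oplus\C K\oplus\C D$ be the untwisted affine algebra of a simple Lie algebra $\dot\g$ with normalised invariant form $(\,,)$. We take $h_{m\delta}=mK$, and $h_{\alpha+m\delta}=h_\alpha+mK$ for each root $\alpha$ of $\dot\g$. Let $\dot\fl$, $\dot E$ and $\dot\sigma$ be the data attached in Section~\ref{ss:char} to $\dot\g$ and the restriction of $\lambda$. For $x,y\in\dot\fl$ put $B(x,y)=\frac12\tr(xy\,|\,\dot E)$.

\begin{proposition}\label{P:affine}
If $\mu(K\otimes\m)\ne0$ then Lemma~\ref{L:shift} applies. Otherwise $d_{\alpha+m\delta}=d_\alpha$, we have $\fl=\dot\fl[z^{\pm1}]\oplus\C K\oplus\C D$, and
\[\kappa(xz^m,yz^{-m})=\dot\sigma([x,y])+mB(x,y).\]
\end{proposition}
\begin{proof}
In the first case $\Phi_\mu$ contains no imaginary root, and it contains at most one root $\alpha+m\delta$ for each $\alpha$. In the second case the claims about $d$ and $\fl$ are clear, and $E=\dot E\otimes\C[z^{\pm1}]$.

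Let $x,y\in\dot\fl$ have weights $\beta,-\beta$, with $\beta+m\delta$ positive. In \eqref{e:omega} the trace of $xy$ on $\dot E_\alpha$ is counted once for each $j$ such that $\alpha+j\delta$ is positive and $\alpha-\beta+(j-m)\delta$ is negative. When this trace is nonzero there are $m+\chi(\alpha)-\chi(\alpha-\beta)$ such $j$, where $\chi$ is the indicator function of the positive roots of $\dot\g$. The total is $m\tr(xy\,|\,\dot E)+\tr([x,y]\,|\,\dot E_+)$, as required.
\end{proof}

In the second case the level $k=\lambda_0(K)$ is thus replaced by the form $k(\,,)+B$ on $\dot\fl$. Each simple factor of $\dot\fl$ has its own shifted level, and when these are non-critical $\ch L^\kappa_\fl(\lambda_0)$ is given by \cite{KT}. If $\dot\fl$ is the Cartan subalgebra of $\dot\g$, then $B=\sum_{\alpha>0}d_\alpha\,\alpha\otimes\alpha$ and $L_\fl^\kappa(\lambda_0)$ is a Fock space. In that case
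\[\ch L_\lambda=e^{\lambda_0}\prod_{\beta\in\Phi^+\text{ real}}(1-e^{-\beta})^{-d_\beta}\prod_{m\ge1}(1-e^{-m\delta})^{-\operatorname{rank}(k(\,,)+B)}.\]
For instance, take $\dot\g=\fsl_3$ and $A=A_2$, with $d_\alpha$ taking the values $2,3,3$. Then $B$ has eigenvalues $7$ and $9$, so the rank drops at the two levels $k=-7$ and $k=-9$. Here $\kappa$ is not a coboundary, so it cannot be replaced by a shift of $\lambda_0$.

\begin{example}\label{E:vir}
Let $\g$ be the Virasoro algebra, with basis $\ell_m$, $C$ and relations
\[[\ell_m,\ell_j]=(m-j)\ell_{m+j}+\delta_{m,-j}\tfrac{m^3-m}{12}C.\]
Index the roots by nonzero integers, so that $h_m=2m\ell_0+\frac{m^3-m}{12}C$, and record eigenvalues of $\ell_0$ by powers of $q$. Put $\Delta=\lambda_0(\ell_0)$ and suppose that $\mu\ne0$. Any two of the $h_m$ with $m>0$ span $\h$, so $\Phi_\mu$ is either empty or of the form $\{\pm p\}$. If it is empty then $\ch L_\lambda=q^\Delta\prod_{m\ge1}(1-q^m)^{-d_m}$.

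Suppose that $\Phi_\mu=\{\pm p\}$ with $p>0$. On $\m$ we have $\mu(h_m\otimes-)=\frac{m(m^2-p^2)}{12}\mu(C\otimes-)$, so $d_m$ takes a constant value $d$ for $m\ne\pm p$. By \eqref{e:kappa},
\[\kappa(\ell_p,\ell_{-p})=-\frac d2\sum_{m=1}^{p-1}(p+m)(2p-m)=-\frac{d\,p(p-1)(13p+1)}{12}.\]
Here $\fl=\fsl_2\oplus\C C$, with coroot $-h_p/p^2$. The value of $\lambda_0+\sigma$ on this coroot is $r-1$, where
\[r=1-\frac{24\Delta+(p^2-1)\lambda_0(C)-d(p-1)(13p+1)}{12p}.\]
Therefore
\[\ch L_\lambda=q^\Delta\,\frac{1-q^{rp}}{1-q^p}\prod_{m\ge1,\ m\ne p}(1-q^m)^{-d}\qquad\text{if }r\in\Z_{>0},\]
and the numerator $1-q^{rp}$ is omitted otherwise. For $A=A_1$ we have $d=2$, and this recovers the character formula for the algebra $W(2,2)$ (see \cite{Ra, JLPZ}).
\end{example}

\section{Composition Multiplicities}\label{S:mult}

\subsection{Multiplicities via characters}

Verma modules over $\g_A$ usually have infinite length, so we define multiplicities through characters, as in \cite{MS, Ch, CT}. Since $\h\otimes\m$ acts nilpotently on $\g_A$, it acts on $M_\lambda$ with the single generalised eigenvalue $\mu$. So every simple subquotient is some $L_\nu$ with $\nu|_{\h\otimes\m}=\mu$, and we put $[M_\lambda:L_\nu]=0$ for all other $\nu$.

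With $\mu$ fixed, $\nu$ is determined by $\nu_0$, and $\ch L_\nu$ is $e^{\nu_0}$ plus terms of lower height. Hence every subquotient $M$ of $M_\lambda$ has a unique expansion
\[\ch M=\sum_{\nu|_{\h\otimes\m}=\mu}[M:L_\nu]\ch L_\nu.\]
These coefficients count the occurrences of $L_\nu$ in local composition series, as in \cite[\S\S9.6--9.7]{Kac}. Multiplicities for $U_\kappa(\fl)$ are defined in the same way.

\subsection{Multiplicities in Verma modules}

\begin{theorem}\label{T:mult}
If $\lambda,\nu\in\h_A^*$ both restrict to $\mu$ on $\h\otimes\m$, then
\[[M_\lambda:L_\nu]=\sum_\gamma p_\mu(\gamma)\,[M^\kappa_\fl(\lambda_0-\gamma):L^\kappa_\fl(\nu_0)],\]
and the sum has finitely many nonzero terms.
\end{theorem}
\begin{proof}
By the PBW theorem and \eqref{e:Pi},
\[\ch M_\lambda=e^{\lambda_0}\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{-Nm_\alpha}=\Pi_\mu\sum_\gamma p_\mu(\gamma)\ch M^\kappa_\fl(\lambda_0-\gamma).\]
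Expand each $\ch M^\kappa_\fl(\lambda_0-\gamma)$ in simple characters. Since $\fl$, $\kappa$ and $\Pi_\mu$ depend only on $\mu$, Theorem~\ref{T:char} gives $\Pi_\mu\ch L^\kappa_\fl(\nu_0)=\ch L_\nu$ for all the $\nu$ in question. Now compare coefficients. A nonzero term has $\hgt\gamma\le\hgt(\lambda_0-\nu_0)$, which gives finiteness.
\end{proof}

Suppose that $\fl$ is reductive, and let $\rho_\fl$ be half the sum of its positive roots. Call $\xi\in\h^*$ \emph{dominant} if $\xi(\alpha^\vee)\notin\Z_{<0}$ for all $\alpha\in\Phi_\mu\cap\Phi^+$. For such $\xi$, let $W_\xi$ be the Coxeter group generated by the reflections in those $\alpha\in\Phi_\mu$ with $\xi(\alpha^\vee)\in\Z$. Let $W^0_\xi\subseteq W_\xi$ be the stabiliser of $\xi$. Every weight can be written uniquely as $y\xi$, with $\xi$ dominant and $y\in W_\xi$ longest in $yW_\xi^0$.

We use the Kazhdan--Lusztig conjecture \cite{BB1, BK} in its form for arbitrary weights (see \cite{So} and \cite[Chapters~7, 8]{H}). It states that
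\[[M_\fl(x\xi-\rho_\fl):L_\fl(y\xi-\rho_\fl)]=P_{x,y}(1)\qquad(x\in W_\xi),\]
and that $L_\fl(y\xi-\rho_\fl)$ occurs in no other Verma module.

\begin{corollary}\label{C:KL}
Assume the hypotheses of Lemma~\ref{L:shift}, and put $\rho_\mu=\sigma+\rho_\fl$. Then \eqref{e:KL} holds for all $\lambda,\nu$ restricting to $\mu$. This covers every $\mu$ if $\g$ is reductive, where $\rho_\mu=\frac12\sum_{\alpha\in\Phi^+}d_\alpha\alpha$. It also covers every $\mu$ with $\mu(K\otimes\m)\neq0$ if $\g$ is untwisted affine, and every $\mu\ne0$ if $\g$ is the Virasoro algebra.
\end{corollary}
\begin{proof}
By Lemma~\ref{L:shift}, the multiplicity on the right of Theorem~\ref{T:mult} is $[M_\fl(\lambda_0-\gamma+\sigma):L_\fl(y\xi-\rho_\fl)]$. It equals $P_{x,y}(1)$ if $\gamma=\lambda_0+\rho_\mu-x\xi$ for some $x\in W_\xi$, and it vanishes otherwise. The last two cases follow from Proposition~\ref{P:affine} and Example~\ref{E:vir}.
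\end{proof}

\begin{remark}
When comparing \eqref{e:KL} with the recursion in the first arXiv version of \cite{CT}, two adjustments to the latter are needed. The partition function should be that of the Levi subalgebra. The shifted action of the Weyl group should use $(n+1)\rho$ in place of $n\rho$, as the weight computation in Section~5 of that paper shows. Our proofs do not use the results of \cite{CT}.
\end{remark}

The first part of the next result extends Wilson's criterion \cite{W1} from $A_n$ to all local algebras.

\begin{corollary}\label{C:linkage}
Suppose that $N>1$.
\begin{enumerate}
\item The module $M_\lambda$ is simple if and only if the form $(a,b)\mapsto\lambda(h_\alpha\otimes ab)$ on $A$ is non-degenerate for every $\alpha\in\Phi$. Otherwise $M_\lambda$ has infinite length.
\item Consider the equivalence relation on $\h_A^*$ generated by $[M_\lambda:L_\nu]\ne0$. The class of $\lambda$ consists of the $\nu$ such that $\nu|_{\h\otimes\m}=\mu$ and $\lambda_0-\nu_0$ lies in the group generated by $\{\alpha\in\Phi\mid d_\alpha<N\}$.
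\end{enumerate}
\end{corollary}
\begin{proof}
The form in (1) is non-degenerate exactly when $d_\alpha=N$. If this holds for all $\alpha$, then $\fl=\h$ and $\ch L_\lambda=\ch M_\lambda$. If $d_\alpha<N$ for some $\alpha\in\Phi^+$, then Theorem~\ref{T:mult} gives $[M_\lambda:L_\nu]\ge p_\mu(j\alpha)>0$ whenever $\nu$ restricts to $\mu$ and $\nu_0=\lambda_0-j\alpha$ with $j\ge0$. This proves (1), and one inclusion in (2). The other inclusion follows from Theorem~\ref{T:mult}, since the group in (2) contains both $\Phi_\mu$ and the support of $p_\mu$.
\end{proof}

\subsection{Jantzen filtrations}

Fix $\eta\in\h^*$ and extend it to $\h_A$ by zero on $\h\otimes\m$. Let $\widetilde M=U(\g_A)\otimes_{U(\fb_A)}\C[s]$, where $\h_A$ acts on $\C[s]$ by $\lambda+s\eta$. Let $\pr:\widetilde M\to\C[s]$ be the projection onto the top component, and put
\[\widetilde M^i=\{w\in\widetilde M\mid\pr(U(\g_A)w)\subseteq s^i\C[s]\}.\]
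The images $M^i_\lambda$ of these submodules in $M_\lambda=\widetilde M/s\widetilde M$ form the \emph{Jantzen filtration} in the direction $\eta$. Their intersection need not be zero. The same construction for $U_\kappa(\fl)$ gives a filtration of $M_\fl:=M^\kappa_\fl(\lambda_0)$ by submodules $M^i_\fl$.

\begin{theorem}\label{T:jantzen}
For all $i\ge0$ we have $\ch(M^i_\lambda/M^{i+1}_\lambda)=\Pi_\mu\cdot\ch(M^i_\fl/M^{i+1}_\fl)$. Consequently, if $\nu|_{\h\otimes\m}=\mu$ then
\[[M^i_\lambda/M^{i+1}_\lambda:L_\nu]=[M^i_\fl/M^{i+1}_\fl:L^\kappa_\fl(\nu_0)].\]
\end{theorem}
\begin{proof}
Let $T_m=\C[s]/(s^m)$, with $\h_A$ acting by $s\eta$. It is killed by $\h\otimes\m$. By \eqref{e:absorb} we have $\widetilde M/\widetilde M^m=L(\g_A,c_\lambda,T_m)$ as graded spaces.

For $0\le j<m$, we have $s^jw\in\widetilde M^m$ if and only if $w\in\widetilde M^{m-j}$. So the $j$th section of the $s$-adic filtration of $\widetilde M/\widetilde M^m$ is $\widetilde M/(s\widetilde M+\widetilde M^{m-j})=M_\lambda/M_\lambda^{m-j}$. Therefore
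\[e^{\lambda_0}\ch L(\g_A,c_\lambda,T_m)=\sum_{i=1}^m\ch(M_\lambda/M^i_\lambda),\]
and the same argument gives
\[e^{\lambda_0}\ch L(\fl,c_{\lambda_0}+\kappa,T_m)=\sum_{i=1}^m\ch(M_\fl/M^i_\fl).\]
By Theorem~\ref{T:reduction}, with the data computed in the proof of Theorem~\ref{T:char}, the first sum is $\Pi_\mu$ times the second for every $m$. Taking differences in $m$ twice gives the first claim. The second then follows from Theorem~\ref{T:char}.
\end{proof}

\begin{corollary}
Assume the hypotheses of Lemma~\ref{L:shift} and take $\eta=\rho_\fl$. Let $\xi$ be dominant, regular and integral for $\fl$. Let $\lambda,\nu$ restrict to $\mu$, and suppose that $\lambda_0+\rho_\mu=x\xi$ and $\nu_0+\rho_\mu=y\xi$ with $x,y\in W_\xi$. Then
\[\sum_{i\ge0}[M^i_\lambda/M^{i+1}_\lambda:L_\nu]\,q^{(\ell(y)-\ell(x)-i)/2}=P_{x,y}(q).\]
\end{corollary}
\begin{proof}
The same identity holds for the Jantzen filtration of $M_\fl(x\xi-\rho_\fl)$ and the simple module $L_\fl(y\xi-\rho_\fl)$, by the theorems of Beilinson--Bernstein \cite{BB2} and Gabber--Joseph \cite{GJ}. Apply Lemma~\ref{L:shift} and Theorem~\ref{T:jantzen}.
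\end{proof}

\end{document}
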